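# Spurious identification in nonparametric Bayesian sensitivity analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bayesian sensitivity analysis puts a prior on a parameter that the data cannot identify, in the expectation that the uncertainty about it persists in the posterior. We show that this can fail when covariates are modelled nonparametrically. We consider deviations from missing at random for a categorical outcome, with Matérn process priors on the outcome regression and the selection model. Given the sensitivity function, we prove a Bernstein–von Mises theorem for the mean outcome. If the sensitivity function has a prior, then its posterior concentrates on the minimisers of an explicit functional of the Fisher information, although every sensitivity function fits the data distribution exactly. If the outcome prior is the rougher of the two, then the posterior collapses to missing at random, whatever the true selection bias. If the selection prior is the rougher and the outcome is binary, then it collapses to the most extreme bias that the prior allows. The main tool is an exact first-order formula for the marginal likelihood under a Matérn prior, of any regularity and in any dimension.

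## 1 Introduction

An analysis of incomplete data depends on assumptions about the missingness that the data cannot check. A sensitivity analysis indexes the departures from these assumptions by a parameter, and in the Bayesian version an expert supplies a prior for it. The method is useful to the extent that the expert's uncertainty is carried over to the conclusions.

In regular finite-dimensional models this is what happens. The posterior of the unidentified parameter tends to its conditional prior given the identified one (Poirier, 1998; Gustafson, 2005; Moon and Schorfheide, 2012). Eggen, van der Pas and van der Vaart (2023) studied a nonparametric model without covariates, due to Scharfstein et al. (2003). They compared a prior on the observed data distribution with a prior on the full data distribution, and obtained Bernstein–von Mises theorems given the sensitivity function. They argued that under the second prior the posterior of the sensitivity function adapts to the data but stays nondegenerate, and that this may be an advantage. They left open the extension to covariates, which is needed for missing at random (MAR) and for causal inference, and suggested logistic Gaussian process priors for it.

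In this paper we carry out this extension for categorical outcomes. For a binary outcome $Y$, covariate $Z\in[0,1]^d$ and response indicator $R$, the basic model is
$$\operatorname{logit}\Pr(Y=1\mid Z)=b(Z),\qquad \operatorname{logit}\Pr(R=0\mid Y,Z)=\eta(Z)+\alpha Y.$$
We give $b$ and $\eta$ independent Matérn priors of regularities $\beta_b$ and $\beta_\eta$, and assume that the data distribution is at least as regular as the priors. Every value of $\alpha$ reproduces this distribution exactly. For fixed $\alpha$ and regularities above $d/2$ we prove an efficient Bernstein–von Mises theorem for $\mathrm EY$. With a prior on $\alpha$, however, the following happens, for all positive regularities.

- If $\beta_b<\beta_\eta$ and $0$ is in the support of the prior, then the posterior of $\alpha$ tends to a point mass at $0$. The analysis concludes that there is no selection bias, whether or not there is.
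- If $\beta_\eta<\beta_b$, then the posterior moves to the endpoints of the support. Under a normal prior on $\alpha$, the posterior of $\mathrm EY$ concentrates on the worst-case bounds of Manski (1989).
- If $\beta_b=\beta_\eta$, then the posterior concentrates on a finite set, except possibly for finitely many ratios of the prior amplitudes.

The cause is the complexity penalty in the marginal likelihood. In a parametric model its leading term is a multiple of $\log n$ that does not involve the Fisher information (Clarke and Barron, 1990). We show that under a Matérn prior the leading term is a power of $n$ times the integral of a fractional power of the Fisher information, which depends on $\alpha$. Bounds of this order are known from Seeger et al. (2008) and van der Vaart and van Zanten (2011), and Jin et al. (2022) give asymptotics for Gaussian regression. Bialek et al. (1996) found a term of the same type in density estimation, by a formal saddle point calculation. Here we need the exact constant, for a likelihood that is neither Gaussian nor log-concave.

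It is known that parametric restrictions can identify a sensitivity parameter (Gustafson and McCandless, 2018; Franks et al., 2020). No such restriction is present here. Linero (2024) showed that independent nonparametric priors can be dogmatic about selection on *observed* covariates, assuming MAR. Closest in spirit are Florens and Simoni (2021), who showed that a nonparametric prior can identify a hyperparameter almost surely under the prior. Theorem 4.5, on hierarchical priors, is a statement of that type. Our other theorems concern a fixed data distribution, and determine where the posterior goes and how fast.

Section 2 gives the model. Sections 3 and 4 treat two parametrisations, which are compared in Section 5, and Section 6 discusses the scope of the results. The general theory on which the proofs rest is developed in Section 7.

### 1.1 Notation

We write $Pg=\int g\,dP$ and $\Psi(t)=1/(1+e^{-t})$. The data are denoted by $\mathcal D_n$, their empirical measure and process by $\mathbb P_n$ and $\mathbb G_n$, and the empirical measure of the covariates by $\mathbb F_n$. A superscript $0$ refers to the true distribution, under which all limits in probability are taken. We write $U_n\mid\mathcal D_n\rightsquigarrow U$ if the bounded Lipschitz distance between the posterior law of $U_n$ and the law of $U$ tends to zero in probability. The space $H^t$ is the $L_2$-Sobolev space on $[0,1]^d$, and $v_d$ is the volume of the unit ball in $\mathbb R^d$. Entropy means the logarithm of a covering number.

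## 2 Model specification

Let $Z\in[0,1]^d$ have distribution $F$, and let $Y\in\{0,\dots,m\}$. We observe $n$ independent copies of $(Z,X)$, where $X=Y$ if $R=1$ and $X=*$ if $R=0$.

The following quantities are conditional on $Z=z$, and we usually suppress $z$. The distribution of $X$ is $h=(h_0,\dots,h_m,h_*)$, and $p=1-h_*$. The distribution of $Y$ is $P$, and its distributions given $R=0$ and $R=1$ are $P_0$ and $P_1$. As in Robins et al. (2000), a *sensitivity function* $q(y,z)$ specifies that
$$r_y:=\Pr(R=0\mid Y=y,Z=z)=\Psi\bigl(\eta(z)+q(y,z)\bigr).$$
Equivalently, $P_0(y)\propto e^{q(y)}P_1(y)$. MAR holds if $q$ does not depend on $y$.

For every $q$ the map $(\eta,P)\mapsto h$ is a bijection onto the positive probability vectors, with inverse
$$e^\eta=\frac{h_*}{\sum_yh_ye^{q(y)}},\qquad P(y)=h_y\bigl(1+e^{\eta+q(y)}\bigr).\tag{2.1}$$
Thus the distribution of the data does not restrict $q$.

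The parameter of interest is, for a given function $g$,
$$\chi=\mathrm Eg(Y)=\int\bigl(pP_1g+(1-p)P_0g\bigr)\,dF.$$
Let $\chi^0(q)$ be its value at $(F^0,h^0,q)$. For known $q$ the efficient influence function is
$$\tilde\chi_q=R\bigl(1+e^{\eta+q(Y,Z)}\bigr)\bigl(g(Y)-P_0g\bigr)+P_0g-\chi^0(q),$$
where $\eta$ and $P_0$ are computed from $h^0(Z)$ and $q$. Set $\hat\chi_n(q)=\chi^0(q)+\mathbb P_n\tilde\chi_q$ and $\sigma_q^2=\mathrm E^0\tilde\chi_q^2$.

A *Matérn process* of regularity $\beta>0$, amplitude $\tau>0$ and inverse range $\rho>0$ is a centred Gaussian process with covariance function
$$(2\pi)^{-d}\int e^{i\omega\cdot(z-z')}\,\tau^2(\rho^2+|\omega|^2)^{-\beta-d/2}\,d\omega.$$
Our priors consist of a vector $W$ of independent Matérn processes, a Dirichlet process $F\sim\mathrm{DP}(a)$, and a sensitivity function $q\sim\Lambda$, all independent. Under the posterior $F\sim\mathrm{DP}(a+n\mathbb F_n)$, independently of $(q,W)$, whose posterior follows by Bayes's formula from the likelihood $\prod_ih_{X_i}(Z_i)$.

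Let $\beta$ and $\bar\beta$ be the smallest and largest regularity among the coordinates of $W$, and put
$$\kappa=\frac d{2\beta+d}.$$
The following assumption is in force in Sections 3–5, except in Theorem 4.5.

**Assumption.** The distribution $F^0$ has a continuous, positive density $f$. The functions $h^0_x$ are continuous, positive and contained in $H^{\bar\beta}$. The prior $\Lambda$ is carried by a set $\mathcal Q$ of functions whose partial derivatives in $z$, of orders $1$ up to some integer exceeding $\bar\beta$, are bounded by a common constant.

This allows priors whose regularity matches that of the truth. The functions $q$ themselves need not be uniformly bounded, so that $q(y,z)=\alpha y$ with an arbitrary prior on $\alpha\in\mathbb R$ is included.

## 3 Parametrisation by $p$, $P_1$

We first put the prior on the observed data distribution. The coordinates of $W$ are $\log\bigl(P_1(y)/P_1(0)\bigr)$, for $y=1,\dots,m$, and $\operatorname{logit}(1-p)$.

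**Theorem 3.1** (Bernstein–von Mises $p,P_1$). *If $\beta>d/2$, then for every $q\in\mathcal Q$,*
$$\sqrt n\bigl(\chi-\hat\chi_n(q)\bigr)\mid\mathcal D_n,q\ \rightsquigarrow\ N(0,\sigma_q^2).\tag{3.1}$$
*The posterior of $q$ equals $\Lambda$, and $\chi\mid\mathcal D_n\rightsquigarrow\chi^0(q)$, with $q\sim\Lambda$.*

*Proof.* We have $\chi=\int\psi(W(z),z)\,dF(z)$, where $\psi$ is the function $\sum_yh_yg(y)+h_*P_0g$ expressed in $W$. It is bounded, with bounded derivatives in its first argument. We apply Theorem 7.2, whose conditions on the model hold by Lemma 7.3. The function $\gamma$ in that theorem is a smooth function of $(\log h^0,q)$, and hence belongs to $H^{\bar\beta}$.

It remains to identify the influence function. As a function of $h$, the map $\psi$ is homogeneous of degree one, with partial derivatives
$$\partial_y\psi=g(y)+e^{\eta+q(y)}\bigl(g(y)-P_0g\bigr),\qquad \partial_*\psi=P_0g.$$
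Given $Z$, the variable $\gamma^T\dot\ell$ is the projection of $\partial_X\psi$ on the span of the scores, which consists of all centred functions of $X$. Since $\sum_xh_x\partial_x\psi=\psi$, we obtain $\psi+\gamma^T\dot\ell=\partial_X\psi=\tilde\chi_q+\chi^0(q)$. This proves (3.1).

The likelihood is free of $q$, so the posterior of $q$ is $\Lambda$. The last assertion follows from (3.1) by dominated convergence. ∎

## 4 Parametrisation by $\eta$, $P$

We now put the prior on the full data distribution and the selection model. Let $b_y=\log\bigl(P(y)/P(0)\bigr)$ and $W=(b_1,\dots,b_m,\eta)$. The processes $b_y$ have regularity $\beta_b$ and amplitude $\tau_b$, and $\eta$ has regularity $\beta_\eta$ and amplitude $\tau_\eta$.

Given $q$, the limit is the same as before. Under MAR, where the likelihood factorises in $b$ and $\eta$, results of this type are due to Ray and van der Vaart (2020).

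**Theorem 4.1** (Bernstein–von Mises $\eta,P$). *If $\beta>d/2$, then (3.1) holds for every $q\in\mathcal Q$.*

*Proof.* The proof of (3.1) applies without change, now with $\psi=Pg$ expressed in $b$. ∎

To describe the posterior of $q$, let $w_q(z)$ be the value of $(b,\eta)$ that (2.1) assigns to $h^0(z)$. Let $I_q(z)$ be the Fisher information matrix for $(b,\eta)$ at this value, based on $X$ given $Z=z$. Let $D$ be the diagonal matrix that contains the amplitudes of the coordinates of $W$ of minimal regularity $\beta$, and zeros for the other coordinates. Define
$$J(q)=\frac{(1-\kappa)\pi v_d}{2(2\pi)^d\sin(\pi\kappa)}\int f(z)^\kappa\operatorname{tr}\Bigl[\bigl(DI_q(z)D\bigr)^\kappa\Bigr]\,dz.\tag{4.1}$$

**Theorem 4.2** (Posterior of the sensitivity function). *For all $\beta_b,\beta_\eta>0$ and every measurable $B\subset\mathcal Q$ with $\Lambda(B)>0$, in probability,*
$$\frac1{n^\kappa}\log\Pi(q\in B\mid\mathcal D_n)\to-\Bigl(\operatorname*{ess\,inf}_{B}J-\operatorname*{ess\,inf}_{\mathcal Q}J\Bigr),$$
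*where the essential infima are relative to $\Lambda$. Furthermore, $\chi-\chi^0(q)\mid\mathcal D_n\rightsquigarrow0$.*

*Proof.* By Lemma 7.3 we may apply Theorem 7.1 to both $\Lambda(\cdot\mid B)$ and $\Lambda$. This gives the first assertion.

By the same theorem and Lemma 7.1, the posterior of $(q,W)$ concentrates on the set $\mathcal B_n$ of that lemma. Write $\chi=F\psi(W)$, where $\psi=Pg$ is bounded and Lipschitz in $W$. On $\mathcal B_n$ we have $F^0\psi(W)-\chi^0(q)\to0$ uniformly. Hoeffding's inequality and the entropy bound in Lemma 7.1 give $(\mathbb F_n-F^0)\psi(W)\to0$ in probability, uniformly on $\mathcal B_n$. Finally, $(F-\mathbb F_n)\psi(W)$ has posterior second moment $O(1/n)$. ∎

Thus the posterior selects the sensitivity functions under which the data are least informative about the roughest coordinates of the prior. The weights of $\Lambda$ have disappeared from the limit. It turns out that MAR is an extreme point of $J$ for every data distribution.

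**Theorem 4.3** (Attraction to and repulsion from MAR).

*(i) Let $\beta_b<\beta_\eta$. Then $J(q)-J(0)\asymp\int|P_0-P_1|^2\,dz$, for $P_0,P_1$ computed from $(h^0,q)$. If the zero function is in the support of $\Lambda$ for the uniform norm, then $\chi\mid\mathcal D_n\rightsquigarrow\chi^0(0)$.*

*(ii) Let $\beta_\eta<\beta_b$. Then $J(q)\le J(0)$, with equality only if $q$ satisfies MAR. Unless $\Lambda$ is carried by such functions, there exists $\epsilon>0$ such that $\Pi(\|q\|_\infty<\epsilon\mid\mathcal D_n)\le e^{-\epsilon n^\kappa}$ with probability tending to one.*

*Proof.* We work given $Z=z$. The scores for $X$ are the conditional expectations given $X$ of the scores for $(Y,R)$. The latter are $e-Pe$ for $b$, where $e=(1_{Y=1},\dots,1_{Y=m})^T$, and $1-R-r_Y$ for $\eta$. In particular, $J$ is continuous for the uniform norm.

(i) Here $J$ involves only the block $I_{bb}=\operatorname{cov}\mathrm E(e\mid X)$. By conditioning on $R$,
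$$I_{bb}=\Sigma_1+uu^T,\qquad \Sigma_1=p\operatorname{cov}_{P_1}(e),\qquad u=\sqrt{p(1-p)}\,(P_0-P_1)e.\tag{4.2}$$
The matrix $\Sigma_1$ is free of $q$, and is positive definite uniformly in $z$. Hence
$$\operatorname{tr}(\Sigma_1+uu^T)^\kappa-\operatorname{tr}\Sigma_1^\kappa=\kappa\int_0^1u^T(\Sigma_1+tuu^T)^{\kappa-1}u\,dt\asymp|u|^2,$$
which is the first claim. If $0$ is in the support, then $\operatorname{ess\,inf}J=J(0)$. Because $|\chi^0(q)-\chi^0(0)|^2\lesssim\int|P_0-P_1|^2\,dz$, the second claim follows from Theorem 4.2.

(ii) Here $J$ involves only
$$I_{\eta\eta}=\operatorname{var}\mathrm E(1-R-r_Y\mid X)\le\mathrm E\,r_Y(1-r_Y)=p(1-p)-\operatorname{var}r_Y.$$
For $q=0$ we have $I_{\eta\eta}=p(1-p)$. If MAR fails, then $\operatorname{var}r_Y>0$ on an open set of $z$, so that $J(q)<J(0)$. If this happens with positive prior probability, then $\operatorname{ess\,inf}J<J(0)$, and we conclude by the continuity of $J$ and Theorem 4.2. ∎

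**Corollary 4.1** (Coverage). *Let $\beta_b<\beta_\eta$ and let $0$ be in the support of $\Lambda$. Suppose that the full data are generated with a sensitivity function $q^0$ such that $\chi^0(q^0)\neq\chi^0(0)$. Then the coverage of the equal-tailed credible interval for $\chi$, of any fixed level less than one, tends to zero.*

*Proof.* Both endpoints of the interval tend to $\chi^0(0)$ in probability. ∎

The corollary applies even if the expert gives probability $0.99$ to the correct function $q^0$ and $0.01$ to MAR.

For a binary outcome we can locate the limit in all cases. Let $m=1$, $g(y)=y$ and $q(y,z)=\alpha y$. As $\alpha$ runs from $-\infty$ to $\infty$, the value $\chi^0(\alpha)$ increases from $\Pr^0(X=1)$ to $\Pr^0(X\ne0)$, the worst-case bounds on $\mathrm EY$.

**Theorem 4.4** (Binary outcome). *Let $\alpha$ have an arbitrary prior on $\mathbb R$, with support $S$ in $[-\infty,\infty]$. The function $J$ extends continuously to $[-\infty,\infty]$, and the posterior probability of every neighbourhood of $S^*=\arg\min_SJ$ tends to one in probability.*

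*(i) If $\beta_b<\beta_\eta$, then $S^*$ has at most two points, and $S^*=\{0\}$ if $0\in S$.*

*(ii) If $\beta_\eta<\beta_b$, then $S^*\subset\{\min S,\max S\}$.*

*(iii) If $\beta_b=\beta_\eta$, then $S^*$ is finite, for all but finitely many values of $\tau_\eta/\tau_b$.*

*Proof.* With $u=\Psi(\alpha)$, equation (2.1) gives $P(1)=h_1+h_*P_0(1)$ and
$$P_0(1)=\frac{h_1u}{h_0(1-u)+h_1u},\quad r_0=\frac{h_*(1-u)}{(h_0+h_*)(1-u)+h_1u},\quad r_1=\frac{h_*u}{h_0(1-u)+(h_1+h_*)u}.\tag{4.3}$$
For given $h$ the information matrix is a polynomial in these quantities, and it is uniformly positive definite by Lemma 7.3. Therefore $J$ is an analytic function of $u$ on a neighbourhood of $[0,1]$. The concentration near $S^*$ follows from Theorem 4.2.

(i) By (4.2), $I_{bb}$ is a strictly increasing function of $|P_0(1)-P_1(1)|$. Hence $J$ is strictly decreasing for $\alpha<0$ and strictly increasing for $\alpha>0$.

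(ii) Put $x_y=1-r_y$. The score for $\eta$ equals $-r_y$ at $X=y$. At $X=*$ it equals
$$\bar x:=\mathrm E(x_Y\mid R=0)=(h_0r_0+h_1r_1)/h_*.$$
Thus $I_{\eta\eta}=h_0r_0^2+h_1r_1^2+h_*\bar x^2$. Differentiating the identity $h_0/x_0+h_1/x_1=1$ with respect to $\alpha$ gives $h_1r_1'/x_1^2=-h_0r_0'/x_0^2=:\omega$, which is positive by (4.3). Consequently
$$\tfrac12I_{\eta\eta}'=\omega\bigl[(1+\bar x-x_1)x_1^2-(1+\bar x-x_0)x_0^2\bigr]=\omega(x_1-x_0)\bigl[(1+\bar x)(x_0+x_1)-x_0^2-x_0x_1-x_1^2\bigr].$$
Since $\bar x\ge x_0\wedge x_1$, the last bracket is at least $x_0+x_1-(x_0\vee x_1)^2>0$. The sign of $x_1-x_0$ is opposite to that of $\alpha$. Hence $J$ is strictly increasing for $\alpha<0$ and strictly decreasing for $\alpha>0$.

(iii) For $\tau_b=1$, the difference $J|_{\alpha=1}-J|_{\alpha=0}$ is analytic in $\tau_\eta\in(0,\infty)$. The expression (4.1) is homogeneous and continuous in $D$. By the calculations for (i) and (ii), the difference is therefore positive for small $\tau_\eta$ and negative for large $\tau_\eta$, and so it has finitely many zeros. For all other ratios $J$ is a nonconstant analytic function of $u\in[0,1]$, whose level sets are finite. ∎

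One might hope to avoid a degenerate limit by putting a prior on the parameters of the Matérn processes. The next theorem shows that, for a binary outcome, every such hierarchical prior is certain that the data will reveal $\alpha$ exactly. The proof uses higher-order quadratic variations, as in Istas and Lang (1997) and Anderes (2010).

**Theorem 4.5** (Hierarchical priors). *In the binary model, give $\alpha$ and the regularities, amplitudes and ranges of $b$ and $\eta$ an arbitrary joint prior. Then $\alpha$ is almost surely equal to a measurable function of $h$. If $F^0$ has full support, then for prior-almost every $(\alpha,b,\eta)$ the posterior of $\alpha$ tends to the Dirac measure at $\alpha$, almost surely under sampling from $(\alpha,b,\eta,F^0)$.*

*Proof.* Condition on $\alpha$ and the hyperparameters, and restrict $W=(b,\eta)$ to the first coordinate axis. There its coordinates have spectral densities proportional to $\tau_j^2(\rho_j^2+\omega^2)^{-\beta_j-1/2}$. Let $\nabla_t^l$ be the difference operator of step $t$ and integer order $l\ge\beta+1$. It multiplies a spectral density by $|2\sin(t\omega/2)|^{2l}$.

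For $x\le1/2$, it follows that the mean of $t^{-2\beta}\int_0^x\nabla_t^lW(\nabla_t^lW)^T$ tends to $C_{l,\beta}\,xD^2$ as $t\to0$, with $C_{l,\beta}>0$. By Parseval's identity the variances of its entries are bounded by a multiple of
$$t^{-4\beta}\int(t|\omega|\wedge1)^{4l}|\omega|^{-4\beta-2}\,d\omega\lesssim t.$$
Hence the convergence is almost sure along $t=2^{-j}$, simultaneously for all rational $x$.

We have $\log h_0=G(W)$, for $G(b,\eta)=\log\Psi(-b)+\log\Psi(-\eta)$, with gradient $\dot G=-(P(1),r_0)^T$. The paths of $W$ are Hölder of every order $\beta'<\beta$. On $[x,x+lt]$ write $W=U+V$, with $U$ the Taylor polynomial at $x$ and $V=O(t^{\beta'})$. Then
$$G(W)=G(U)+\dot G(W(x))^TV+O\bigl(t^{\beta'+(\beta'\wedge1)}\bigr).$$
Since $\nabla_t^lG(U)=O(t^l)$ and $\nabla^l_tV=\nabla^l_tW$, we obtain $\nabla_t^l\log h_0=\dot G(W)^T\nabla_t^lW+o(t^\beta)$ uniformly, by choosing $\beta'$ close to $\beta$. Therefore, almost surely along $t=2^{-j}$,
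$$t^{-2\beta}\int_0^x(\nabla_t^l\log h_0)^2\to\int_0^xQ,\qquad Q=d_bP(1)^2+d_\eta r_0^2,$$
where $(d_b,d_\eta)\ne0$ is the diagonal of $C_{l,\beta}D^2$. This holds for all large $l$, and so exhibits $\beta$ as a measurable function of $h$. Taking $l=\lceil\beta\rceil+1$, we also recover the continuous function $Q$.

By (4.3), $Q(z)$ is a rational function of $h(z)$ and $\vartheta=(e^\alpha,d_b,d_\eta)$. Different $\vartheta$ give different functions of $h$. Indeed, if $h_*\to1$ with $h_1/h_0=e^v$ fixed, then $Q\to d_b\Psi(\alpha+v)^2+d_\eta$. This determines $d_b$ and $d_\eta$, and also $\alpha$ if $d_b>0$. If $d_b=0$, then $\alpha$ is determined by $r_0$.

For each $\vartheta'\ne\vartheta$ the two rational functions thus agree on a subset of dimension at most one of the two-dimensional simplex. The quadruples of points of the simplex at which $\vartheta$ agrees with some $\vartheta'\neq\vartheta$ then form a semialgebraic set of dimension at most $3+4<8$. For four distinct points $z_i\in(0,1/2)$ on the axis, the vector $(h(z_1),\dots,h(z_4))$ has a Lebesgue density. Hence $\vartheta$ is almost surely the unique solution of the four equations for $Q(z_1),\dots,Q(z_4)$. The solution map is semialgebraic, and therefore measurable.

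Finally, the continuous function $h$ is a measurable function of the infinite data sequence, by the law of large numbers. The last assertion follows by martingale convergence. ∎

## 5 Comparison of the two parametrisations

Given $q$, the two priors lead to the same efficient normal approximation. With a prior on $q$, the first retains the expert's distribution, whereas the second replaces it by the minimisers of $J$.

This change should not be read as learning about the selection bias. In Theorem 4.4(i) the limit is the same for every data distribution. Moreover, the conclusion is discontinuous in the tuning of the prior. Two analysts may share the data and a normal prior on $\alpha$, and use regularities $(\beta_b,\beta_\eta)=(2,2.1)$ and $(2.1,2)$. In the limit, the first is certain of MAR and the second is certain that $|\alpha|$ is arbitrarily large.

Theorem 4.5 explains why the finite-dimensional argument breaks down. That argument approximates the posterior of $q$ by its conditional prior given $h=h^0$. Here this conditional prior is degenerate, and it is defined only up to null sets of $h$.

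A prior on the full data distribution can still be used if the feedback from the data to $q$ is cut, in the sense of Jacob et al. (2017).

**Corollary 5.1** (Cut posterior). *Let $\beta>d/2$. Under the distribution $\Pi(\cdot\mid\mathcal D_n,q)\,d\Lambda(q)$ formed from the prior of Section 4, the pair $\bigl(q,\sqrt n(\chi-\hat\chi_n(q))\bigr)$ converges weakly in probability to $(q,\sigma_qN)$, for independent $q\sim\Lambda$ and $N\sim N(0,1)$. The same limit holds under the posterior of Section 3.*

*Proof.* Integrate (3.1) with respect to $\Lambda$ and use dominated convergence. ∎

## 6 Discussion

An average treatment effect is a difference of two means of partly missing potential outcomes, and MAR is then the assumption of no unmeasured confounding. If the two arms are analysed separately, then our results apply to each. With a selection prior that is smoother than the outcome prior, the sensitivity analysis asymptotically reproduces the analysis that ignores unmeasured confounding.

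The results are asymptotic, and the differences in $J$ can be small. For instance, take $d=1$, $f=1$, $h^0=(1/4,1/4,1/2)$ and $\beta_b=1/2<\beta_\eta$. Then $J(\alpha)=\tau_b\sqrt{I_{bb}}/4$, and the leading term of the log Bayes factor of $\alpha=0$ against $\alpha=2$ is about $0.012\,\tau_b\sqrt n$. In samples of moderate size the effect may therefore look like mild learning about $\alpha$.

We have not treated continuous outcomes, or data distributions that are rougher than the prior. For hierarchical priors, Theorem 4.5 holds for prior-almost every truth, and the location of the posterior at a fixed smooth truth remains open.

## 7 Gaussian process posterior

This section does not use the missing data structure, until Lemma 7.3. Let $X$ take values in a finite set, and let $(Z,X)$ have density $f(z)h^0_x(z)$, with $f$ and $h^0_x$ continuous and positive. For $\theta$ in a probability space $(\Theta,\Lambda)$ and $v\in\mathbb R^k$, let $p_\theta(x\mid v,z)=\exp\ell_\theta(x\mid v,z)$ be jointly measurable probability vectors.

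Assume that for every $\theta$ there is a continuous function $w_\theta$ with $p_\theta(\cdot\mid w_\theta(z),z)=h^0(z)$. Let $\dot\ell_\theta(z,x)$ be the gradient in $v$ of $\ell_\theta$ at $w_\theta(z)$, let $I_\theta(z)$ be its covariance matrix given $Z=z$, and define $J(\theta)$ by (4.1).

Let $W\sim\Pi$ have $k$ independent Matérn coordinates, and put $s=\beta+d/2$ and $\varepsilon_n=n^{-\beta/(2s)}$. Thus $\kappa=d/(2s)$ and $n\varepsilon_n^2=n^\kappa$. We impose the following conditions.

- **(C1)** The derivatives of $\ell_\theta$ in $v$ of orders $1,2,3$ are bounded, uniformly in all arguments.
- **(C2)** Uniformly, $|p_\theta(\cdot\mid v,z)-h^0(z)|\gtrsim|v-w_\theta(z)|\wedge1$. In particular, $I_\theta(z)$ is uniformly positive definite.
- **(C3)** The functions $\dot\ell_\theta$ are continuous and form a totally bounded set for the uniform norm. There are vectors $a_\theta\in\mathbb R^k$ such that the functions $w_\theta-a_\theta$ form a totally bounded set in $H^{\bar\beta}$.
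- **(C4)** For the distance $\sup_{x,z,|v|\le n}|\sqrt{p_\theta}-\sqrt{p_{\theta'}}|$, the $\varepsilon_n$-entropy of $\Theta$ is $O(n^\kappa)$.

We use four standard facts. Here $\mathbb H$ is the reproducing kernel Hilbert space of $W$, and a subscript $1$ denotes a unit ball.

- **(F1)** The space $\mathbb H$ is $\prod_jH^{\beta_j+d/2}$, with an equivalent norm. The paths of $W$ belong to the Hölder and Sobolev spaces of every order less than $\beta$, and $-\log\Pi(\|W\|_\infty\le\epsilon)\lesssim\epsilon^{-d/\beta}$ as $\epsilon\to0$ (van der Vaart and van Zanten, 2011).
- **(F2)** For $t>d/2$ the $\epsilon$-entropy of $H_1^t$ for the uniform norm is $O(\epsilon^{-d/t})$. For $t>0$ and the partition of $[0,1]^d$ into $N^d$ equal cubes, every $u\in H^t$ is within $L_2$-distance $CN^{-t}\|u\|_{H^t}$ of a piecewise polynomial of degree less than $t$ (Birman and Solomyak, 1967).
- **(F3)** If $W$ takes values in a separable Banach space $\mathbb B$ and $\Pi(\epsilon\mathbb B_1)\ge e^{-M^2/8}$, then $\Pi(W\notin\epsilon\mathbb B_1+M\mathbb H_1)\le e^{-M^2/8}$ (Borell, 1975).
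- **(F4)** For $w\in H^{\bar\beta}$ there exist $w_n\in\mathbb H$ with $n\|w_n-w\|_2^2+\|w_n\|_{\mathbb H}^2=o(n^\kappa)$, uniformly for $w$ in totally bounded sets. If $\bar\beta>d/2$, then also $\|w_n-w\|_\infty\to0$.

For (F4), extend $w$ to $\mathbb R^d$ and truncate the Fourier transform of its $j$th coordinate at frequency $n^{1/(2\beta_j+d)}$. Then use dominated convergence: $n^{-\kappa}\min\bigl(n,(1+|\omega|)^{2\beta_j+d}\bigr)$ tends to zero and is bounded by $(1+|\omega|)^{2\beta_j}$.

Define the likelihood ratio and the marginal likelihood ratio by
$$L_n(\theta,W)=\prod_{i=1}^n\frac{p_\theta(X_i\mid W(Z_i),Z_i)}{h^0_{X_i}(Z_i)},\qquad M_n(\theta)=\int L_n(\theta,W)\,d\Pi(W).$$

**Theorem 7.1** (Marginal likelihood). *Under (C1)–(C4), in probability,*
$$\frac1{n^\kappa}\log\int M_n(\theta)\,d\Lambda(\theta)\to-J^*,\qquad J^*=\operatorname{ess\,inf}J.$$

*Proof.* After deleting a null set we may assume that $J\ge J^*$ on $\Theta$. For given $\theta$, set $A=fI_\theta$ and $\|u\|_A^2=\int u^TAu\,dz$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of this quadratic form on $\mathbb H$. Define
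$$\varphi(x)=\frac12\Bigl(\log(1+x)-\frac x{1+x}\Bigr).$$
This function is increasing, and
$$\kappa\int_0^\infty\varphi(x)x^{-\kappa-1}\,dx=\frac12\int_0^\infty \frac{x^{1-\kappa}}{(1+x)^{2}}\,dx=\frac{(1-\kappa)\pi}{2\sin\pi\kappa}.$$
Applying Lemma 7.2 to $\varphi$ and to each of its two terms, we obtain
$$n^{-\kappa}\sum_j\varphi(n\lambda_j)\to J(\theta).\tag{7.1}$$

Steps 1–4 prove the upper bound. We group the data in cells, and show that the likelihood is approximately Gaussian outside a negligible set of cells. Step 5 proves the lower bound.

*Step 1: grouping.* By Lemma 7.1, with $C_0>J^*$, it suffices to bound the integral of $L_n$ over $\mathcal B_n$. Fix a large $T$ and a small $\delta>0$. In Steps 1–3 constants may depend on $T$, but not on $\delta$. By (C3) we can split $\Theta$ into finitely many pieces, on each of which $\|\dot\ell_\theta-\dot\ell_{\theta_0}\|_\infty\le\delta$ for some $\theta_0\in\Theta$. We consider one piece, and let $\dot\ell$, $A$ and $\lambda_j$ refer to its $\theta_0$.

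Partition $[0,1]^d$ into $K=N^d$ equal cubes $c$ with centres $z_c$, where $N=\lceil Tn^{1/(2s)}\rceil$. Thus $K\asymp n^\kappa$. Let $N_{cx}$ be the number of observations with $Z_i\in c$ and $X_i=x$, and let $\mu_{cx}\asymp n/K$ be its mean. The conditional expectation of $L_n$ given these counts is
$$\bar L_n=\prod_{c,x}(1+u_{cx})^{N_{cx}},\qquad u_{cx}=\frac{\int_c\bigl(p_\theta(x\mid W(z),z)-h^0_x(z)\bigr)f(z)\,dz}{\int_ch^0_x(z)f(z)\,dz}.$$
By the conditional Markov inequality, the integral of $L_n$ over a deterministic set is at most $n$ times that of $\bar L_n$, with probability at least $1-1/n$. We may therefore replace $L_n$ by $\bar L_n$.

Let $N_c$ and $\mu_c$ be the sums over $x$, and let $\tilde N_{cx}=N_{cx}-N_c\mu_{cx}/\mu_c$. The $u_{cx}$ are bounded and satisfy $\sum_x\mu_{cx}u_{cx}=0$, whence $\sum_xN_{cx}u_{cx}=\sum_x\tilde N_{cx}u_{cx}$. By Bernstein's inequality, with probability tending to one,
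$$\max_{c,x}|N_{cx}/\mu_{cx}-1|=o(1),\qquad\max_{c,x}\tilde N_{cx}^2\lesssim(n/K)\log n.$$
By Markov's inequality $\sum_{c,x}\tilde N_{cx}^2\le n/\delta$ with probability at least $1-\delta$. We work on the intersection of these events.

*Step 2: quadratic approximation.* Let $(\theta,W)\in\mathcal B_n$ and $\Delta=W-w_\theta$. By (F2) and (C3) we can write $\Delta=U+V$, where $U$ is a piecewise polynomial of bounded degree and
$$\|V\|_2\lesssim N^{-s}n^{\kappa/2}+\varepsilon_n+N^{-\beta}\lesssim\varepsilon_n.$$
Put
$$t_c=K\int_c\bigl(|\Delta|^2\wedge1+|V|^2\bigr)\,dz,\qquad S=\{c:t_c>\varepsilon_n^{3/2}\}.$$
Then $\sum_ct_c\lesssim K\varepsilon_n^2$, and hence $|S|\le CK\varepsilon_n^{1/2}$. Call a set of cells *small* if it satisfies the last bound. There are $e^{o(K)}$ small sets.

For bounded $u>-1$ we have $\log(1+u)\le u-u^2/C$. Maximising over $u$, we see that a cell contributes at most a multiple of $\sum_x\tilde N_{cx}^2/N_{cx}\lesssim\log n$ to $\log\bar L_n$. The cells in $S$ therefore contribute at most $o(K)$.

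For $c\notin S$ we have $K\int_c|U|^2\wedge1\le2t_c\to0$. By the equivalence of norms on polynomials, the left side is bounded away from zero if $\sup_c|U|\ge1$. Thus $\sup_c|U|<1$ for large $n$, and so $K\int_c|\Delta|^2\le6t_c$. Let $\bar\Delta_c=K\int_c\Delta$. A Taylor expansion, using (C1) and the continuity of $f$, $h^0$ and $\dot\ell$, gives for large $n$
$$u_{cx}=\dot\ell(z_c,x)^T\bar\Delta_c+O(\delta\sqrt{t_c}),\qquad u_{cx}=O(\sqrt{t_c}).$$
We insert this in
$$\sum_xN_{cx}\log(1+u_{cx})=\sum_x\tilde N_{cx}u_{cx}-\tfrac12(1+o(1))\sum_x\mu_{cx}u_{cx}^2.$$
Define a linear map $\Phi$ into $\mathbb R^{kK}$ and a vector $\xi\in\mathbb R^{kK}$ by
$$(\Phi u)_c=\sqrt{n/K}\,A(z_c)^{1/2}\bar u_c,\qquad\xi_c=\sqrt{K/n}\,A(z_c)^{-1/2}\sum_x\tilde N_{cx}\dot\ell(z_c,x).$$
The main term for cell $c$ is $\xi_c^T(\Phi\Delta)_c-\frac12|(\Phi\Delta)_c|^2$. By the Cauchy–Schwarz inequality the errors add up to at most a multiple of
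$$\delta\Bigl(\sum_{c,x}\tilde N_{cx}^2\Bigr)^{1/2}\Bigl(\sum_ct_c\Bigr)^{1/2}+\delta\frac nK\sum_ct_c\lesssim\sqrt\delta\,K.$$

Let $V_S\subset\mathbb R^{kK}$ be spanned by the coordinates of the cells in $S$ and the images under $\Phi$ of the constant functions. Let $Q_S$ be the orthogonal projection onto $V_S^\perp$, and let $\zeta_\theta=\xi+\Phi(w_\theta-a_\theta)$. Then $\sum_{c\notin S}|\xi_c-(\Phi\Delta)_c|^2\ge|Q_S(\zeta_\theta-\Phi W)|^2$. Completing the square, we find that on $\mathcal B_n$
$$\bar L_n\le e^{C\sqrt\delta K}\sum_{S\text{ small}}\exp\Bigl(\tfrac12|\xi|^2-\tfrac12|Q_S(\zeta_\theta-\Phi W)|^2\Bigr).\tag{7.2}$$

*Step 3: the Gaussian integral.* Let $\Sigma$ be the covariance matrix of $\Phi W$, with eigenvalues $\sigma_j$, and let $\Omega=(1+\Sigma)^{-1/2}$. Then $\|\Sigma\|\lesssim n$, and $\Sigma=\Phi\Phi^*$ for $\Phi$ viewed as an operator on $\mathbb H$. Gaussian integration and the Schur complement formula give
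$$\int e^{-|Q_S(\zeta-\Phi W)|^2/2}\,d\Pi(W)=\det(1+Q_S\Sigma Q_S)^{-1/2}\exp\Bigl(-\tfrac12\operatorname{dist}^2(\Omega\zeta,\Omega V_S)\Bigr).$$
We remove the dependence on $S$ and $\theta$ from the right side.

By the interlacing of eigenvalues,
$$\log\det(1+Q_S\Sigma Q_S)\ge\log\det(1+\Sigma)-\dim V_S\,\log(1+\|\Sigma\|)=\log\det(1+\Sigma)-o(K).$$
Next, $|\Omega\Phi u|\le\|u\|_{\mathbb H}$ and $|\Omega\Phi u|\lesssim\sqrt n\|u\|_2$. Hence (F4) and (C3) give $|\Omega(\zeta_\theta-\xi)|^2=o(K)$, uniformly in $\theta$.

Given the $N_c$, the vectors $\xi_c$ are independent sums of $N_c$ centred i.i.d. vectors of length $O(\sqrt{K/n})$. When $\max_c|N_c/\mu_c-1|=o(1)$, they are uniformly sub-Gaussian, and their covariance matrices tend to the identity uniformly. By a net argument, the projection of $\Omega\xi$ onto $\Omega V_S$ then has square length greater than $\epsilon K$ with probability at most $2\cdot5^{\dim V_S}e^{-\epsilon K/C}$. A union bound over the small sets shows that $\operatorname{dist}^2(\Omega\xi,\Omega V_S)=|\Omega\xi|^2-o_P(K)$, uniformly in $S$.

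Finally, $|\xi|^2=O_P(K)$, and the quadratic form $|\xi|^2-|\Omega\xi|^2$ has conditional mean $\operatorname{tr}\Sigma(1+\Sigma)^{-1}+o(K)$ and conditional variance $O(K)$. Together these bounds show that the logarithm of the integral of (7.2) is at most
$$-\sum_j\varphi(\sigma_j)+C\sqrt\delta K+o_P(K).\tag{7.3}$$

*Step 4: the eigenvalues.* Let $\bar A$ be equal to $A(z_c)$ on $c$, and let $\bar u$ be the function of cell averages of $u$. Then $|\Phi u|^2=n\|u\|_{\bar A}^2-n\|u-\bar u\|_{\bar A}^2$. By (F2) with $t=1/2$ and interpolation between $L_2$ and $H^s$,
$$n\|u-\bar u\|_2^2\lesssim\frac nN\|u\|_{H^{1/2}}^2\lesssim\frac1T\bigl(n\|u\|_2^2+\|u\|_{\mathbb H}^2\bigr).$$
For large $n$ it follows that $|\Phi u|^2\ge(1-C'/T)\,n\|u\|_A^2-(C'/T)\|u\|_{\mathbb H}^2$, with $C'$ free of $T$, $\delta$ and $\theta_0$. The minimax principle gives $\sigma_j\ge(1-C'/T)n\lambda_j-C'/T$, where $\sigma_j=0$ for $j>kK$.

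Apply Lemma 7.2 to the function $x\mapsto\varphi\bigl(((1-C'/T)x-C'/T)^+\bigr)$, which increases to $\varphi$ as $T\to\infty$. This yields
$$\liminf n^{-\kappa}\sum_j\varphi(\sigma_j)\ge(1-e_T)J(\theta_0)\ge(1-e_T)J^*,$$
for numbers $e_T\to0$ that are free of $\delta$ and $\theta_0$. We insert this in (7.3) and sum over the finitely many pieces. Letting $\delta\to0$ and next $T\to\infty$ gives the upper bound of the theorem.

*Step 5: the lower bound.* Fix $\theta$ and drop it from the notation. Let $e_j$ be eigenfunctions corresponding to the $\lambda_j$, orthonormal for $\|\cdot\|_A$. Put $t_j=n\lambda_j/(1+n\lambda_j)$ and
$$k_n(z,z')=\frac1n\sum_jt_je_j(z)e_j(z')^T.$$
This is the reproducing kernel of $\mathbb H$ for the square norm $n\|u\|_A^2+\|u\|_{\mathbb H}^2$. The interpolation inequality $\|u\|_\infty\lesssim\|u\|_2^{1-\kappa}\|u\|_{H^s}^\kappa$ therefore gives $\|k_n\|_\infty\lesssim n^{\kappa-1}=\varepsilon_n^2$.

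Write $\dot\ell_i=\dot\ell(Z_i,X_i)$, take $w_n$ from (F4), and let $G$ be a centred Gaussian process with covariance $k_n$, independent of the data. Let $\Pi_n$ be the law given the data of $w_n+\sum_ik_n(\cdot,Z_i)\dot\ell_i+G$. By Jensen's inequality,
$$\log M_n\ge\int\log L_n\,d\Pi_n-\mathrm{KL}(\Pi_n,\Pi).$$
Both Gaussian measures are diagonal in the basis $e_j$, and the variables $\dot\ell_i^Te_j(Z_i)$ are centred and orthonormal. This gives
$$\mathrm E^0\,\mathrm{KL}(\Pi_n,\Pi)=\sum_j\varphi(n\lambda_j)+\tfrac12\sum_jt_j(1-t_j)+\tfrac12\|w_n\|_{\mathbb H}^2.\tag{7.4}$$

Under $\Pi_n$ we have $W(Z_1)-w(Z_1)=U+V$, for
$$U=G(Z_1)+\sum_{i\ge2}k_n(Z_1,Z_i)\dot\ell_i,\qquad V=(w_n-w)(Z_1)+k_n(Z_1,Z_1)\dot\ell_1.$$
Here $\mathrm E|V|^2=o(\varepsilon_n^2)$. Given $Z_1$, the vector $U$ is centred and independent of $X_1$. The sum in $U$ has covariance at most $k_n(Z_1,Z_1)$ and terms of size $O(\varepsilon_n^2)$, so that $\mathrm E|U|^4\lesssim\varepsilon_n^4$. By (C1) the first term of $\log L_n$ equals
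$$\dot\ell_1^T(U+V)+\tfrac12U^T\ddot\ell_1U+O\bigl(|U|^3+|U||V|+|V|^2\bigr),$$
where the Hessian $\ddot\ell_1$ has conditional mean $-I(Z_1)$. The three parts have expectations
$$\frac1n\sum_j t_j,\qquad-\frac1{2n}\sum_j\bigl(t_j+(1-1/n)t_j^2\bigr),\qquad o(\varepsilon_n^2).$$
Hence $\mathrm E^0\int\log L_n\,d\Pi_n\ge\frac12\sum_jt_j(1-t_j)-o(n^\kappa)$. By (7.4) and (7.1), the variables $Y_n=n^{-\kappa}\log M_n+J$ then satisfy $\liminf\mathrm E^0Y_n\ge0$.

The upper bound, applied with $\Lambda$ a point mass, shows that $Y_n^+\to0$ in probability. Because $Y_n^+\le J+n^{-\kappa}M_n$ and $\mathrm E^0M_n=1$, also $\mathrm E^0Y_n^+\to0$. It follows that $\mathrm E^0|Y_n|\to0$, for every $\theta$.

By Fubini's theorem and bounded convergence, the $\Lambda$-measure of the set of $\theta$ with $J(\theta)\le J^*+\epsilon$ and $\log M_n(\theta)\ge-(J^*+2\epsilon)n^\kappa$ tends in probability to $\Lambda(J\le J^*+\epsilon)>0$. This proves the lower bound. ∎

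The next proof shifts the prior in the least favourable direction, as in Castillo and Rousseau (2015) and Ray and van der Vaart (2020). We use the shift in infinitesimal form, as in Stein's method.

**Theorem 7.2** (Bernstein–von Mises). *Fix $\theta$, and assume (C1)–(C3) and $\beta>d/2$. Let $\psi(v,z)$ be bounded, with bounded first and second derivatives in $v$, and write $\psi_W=\psi(W(\cdot),\cdot)$. Suppose that $\gamma=I^{-1}(\nabla_v\psi)_w$ belongs to $H^{\bar\beta}$. If $F\sim\mathrm{DP}(a+n\mathbb F_n)$ is independent of $W$ given the data, then*
$$\sqrt n\bigl(F\psi_W-\mathbb P_n(\psi_w+\gamma^T\dot\ell)\bigr)\mid\mathcal D_n\ \rightsquigarrow\ N\bigl(0,\operatorname{var}^0(\psi_w+\gamma^T\dot\ell)\bigr).$$

*Proof.* We have $\kappa<1/2$, and can choose $t\in(d/2,\beta)$ with $\kappa\beta/t<1/2$. Let $\mathcal C_n$ be the set of $W\in Mn^{\kappa/2}\mathbb H_1+H_1^t$ with $\||W-w|\wedge1\|_2\le M\varepsilon_n$. By Theorem 7.1, Lemma 7.1 and (F3), for large $M$ the posterior mass of $\mathcal C_n^c$ is at most $e^{-n^\kappa}$, with probability tending to one.

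Let $\phi(v,z,x)$ be bounded and Lipschitz in $v$, with constants free of $n$. The functions $\phi_W-\phi_w$, for $W\in\mathcal C_n$, have $L_2$-norm $O(\varepsilon_n)$. By (F2) their $\epsilon$-entropy for the uniform norm is at most a multiple of $(n^{\kappa/2}/\epsilon)^{2\kappa}+\epsilon^{-d/t}$. The bracketing integral up to a multiple of $\varepsilon_n$ is therefore of order
$$j_n=n^{\kappa-1/2}+\varepsilon_n^{1-d/(2t)}.$$
Lemma 3.4.2 of van der Vaart and Wellner (1996) gives
$$\mathrm E^0\sup_{\mathcal C_n}|\mathbb G_n(\phi_W-\phi_w)|\lesssim j_n+\frac{j_n^2}{\varepsilon_n^2\sqrt n}\to0.\tag{7.5}$$

Let $\gamma_n$ approximate $\gamma$ as in (F4), and set
$$S=\sqrt n\,F^0(\psi_W-\psi_w)-\mathbb G_n\gamma^T\dot\ell,\qquad\sigma^2=F^0(\gamma^TI\gamma).$$
The function $v\mapsto\psi(v,z)-\psi(w(z),z)+\sum_xh_x^0(z)\gamma(z)^T\nabla_v\ell(x\mid v,z)$ is bounded. It vanishes at $w(z)$, together with its gradient, and so is $O(|v-w(z)|^2\wedge1)$. Replacing $\gamma$ by $\gamma_n$ changes it by $O\bigl(|\gamma_n-\gamma|(|v-w|\wedge1)\bigr)$. Since $\sqrt n\varepsilon_n^2\to0$, it follows with (7.5) that, uniformly on $\mathcal C_n$,
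$$-\sqrt n\,\mathbb P_n\gamma_n^T(\nabla_v\ell)_W=S+o_P(1),\qquad F^0\bigl(\gamma_n^T(\nabla_v\psi)_W\bigr)=\sigma^2+o(1).\tag{7.6}$$
Outside $\mathcal C_n$ all these quantities are $O(\sqrt n)$.

Let $\mathrm E_n$ denote posterior expectation. Gaussian integration by parts of $e^{iuS}L_n$ in the direction $\gamma_n/\sqrt n$ gives
$$\mathrm E_n\Bigl[e^{iuS}\Bigl(iu\,F^0\bigl(\gamma_n^T(\nabla_v\psi)_W\bigr)+\sqrt n\,\mathbb P_n\gamma_n^T(\nabla_v\ell)_W\Bigr)\Bigr]=\frac{\|\gamma_n\|_{\mathbb H}}{\sqrt n}\,\mathrm E_n\bigl[e^{iuS}U_n\bigr],$$
for a variable $U_n$ that is standard normal under $\Pi$. Now $\mathrm E^0\int e^{U_n^2/4}L_n\,d\Pi=\sqrt2$ and $\log M_n=O_P(n^\kappa)$. Jensen's inequality gives $\mathrm E_nU_n^2=O_P(n^\kappa)$, so that the right side is $o_P(n^{\kappa-1/2})$.

By (7.6), the characteristic function $c_n(u)=\mathrm E_ne^{iuS}$ thus satisfies $c_n'(u)=-u\sigma^2c_n(u)+o_P(1)$, uniformly on compact sets. Hence $S\mid\mathcal D_n\rightsquigarrow N(0,\sigma^2)$.

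The variable in the theorem equals
$$S+\sqrt n(F-\mathbb F_n)\psi_w+\mathbb G_n(\psi_W-\psi_w)+\sqrt n(F-\mathbb F_n)(\psi_W-\psi_w).$$
The second term is independent of $S$ given the data. It tends to $N(0,\operatorname{var}^0\psi_w)$ by the Bernstein–von Mises theorem for the Dirichlet process (Ghosal and van der Vaart, 2017, Chapter 12). The third term is negligible by (7.5). Given $W$ and the data, the fourth has second moment at most a multiple of $\mathbb F_n(\psi_W-\psi_w)^2+1/n$, which tends to zero uniformly on $\mathcal C_n$, again by (7.5). Since $\psi_w$ and $\gamma^T\dot\ell$ are uncorrelated, the theorem follows. ∎

**Lemma 7.1** (Localisation). *Let $\mathbb B_1$ be the unit ball of the continuous functions under the uniform norm, and define*
$$B_n=Mn^{\kappa/2}\mathbb H_1+\varepsilon_n\mathbb B_1,\qquad\mathcal B_n=\bigl\{(\theta,W):W\in B_n,\ \||W-w_\theta|\wedge1\|_2\le M'\varepsilon_n\bigr\}.$$
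*The $2\varepsilon_n$-entropy of $B_n$ for the uniform norm is $O(n^\kappa)$. Under (C1)–(C4), for every $C_0>0$ there exist $M,M'$ such that $\iint_{\mathcal B_n^c}L_n\,d\Pi\,d\Lambda\le e^{-C_0n^\kappa}$ with probability tending to one.*

*Proof.* The entropy bound follows from (F2). By (F1) and (F3), $\Pi(B_n^c)\le e^{-2C_0n^\kappa}$ for large $M$.

The elements of $B_n$ are eventually bounded by $n$, and $\sqrt{p_\theta}$ is Lipschitz in $v$ by (C1). By (C4) the densities of $(Z,X)$ indexed by $\Theta\times B_n$ therefore have Hellinger entropy $O(n^\kappa)$ at a multiple of $\varepsilon_n$. By (C2) those outside $\mathcal B_n$ have Hellinger distance $\gtrsim M'\varepsilon_n$ to the truth.

For large $M'$ there then exist tests $\phi_n$ with $\mathrm E^0\phi_n\to0$, and with errors of the second kind at most $e^{-2C_0n^\kappa}$ at these densities (Ghosal et al., 2000, Theorem 7.1). By Fubini's theorem,
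$$\mathrm E^0(1-\phi_n)\iint_{\mathcal B_n^c}L_n\,d\Pi\,d\Lambda\le2e^{-2C_0n^\kappa}.$$
Markov's inequality completes the proof. ∎

The next lemma is a matrix version of the eigenvalue asymptotics of Widom (1963). We include a proof, because the coordinates may have different orders.

**Lemma 7.2** (Eigenvalues). *Let $A$ be continuous and positive definite, and let $\lambda_j$ be the eigenvalues of $\|\cdot\|_A^2$ on $\mathbb H$. If $\phi$ is nondecreasing and $\phi(x)/x$ extends continuously to $[0,\infty)$, then*
$$\liminf_{n\to\infty}n^{-\kappa}\sum_j\phi(n\lambda_j)\ge\frac{v_d}{(2\pi)^d}\int\operatorname{tr}\bigl[(DAD)^\kappa\bigr]dz\ \cdot\ \kappa\int_0^\infty\phi(x)x^{-\kappa-1}\,dx.$$
*For $\phi(x)=\log(1+x)$ the limit exists and equals the right side.*

*Proof.* Let $m(\omega)$ be the diagonal matrix of spectral densities, and let $t=n^{-1/(2s)}$, so that $t^{-d}=n^\kappa$. For a function $g\ge0$, let $\mathcal T_n[g]$ be the positive operator on $L_2([0,1]^d)$ with kernel
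$$A(z)^{1/2}\Bigl((2\pi)^{-d}\int e^{i\omega\cdot(z-z')}g(t\omega)\,n\,m(\omega)\,d\omega\Bigr)A(z')^{1/2}.$$
The eigenvalues of $\mathcal T_n[1]$ are the $n\lambda_j$. Away from the origin, $n\,m(\omega/t)\to D^2|\omega|^{-2s}$ locally uniformly, together with all derivatives.

For $R>1$ write $1=g_0+g_1+g_2$, for smooth, radial, nonnegative functions supported in $\{|\omega|\le1/R\}$, in a compact annulus, and in $\{|\omega|\ge R\}$, respectively. Express $\operatorname{tr}\mathcal T_n[g_1]^l$ as an integral over $z_1,\dots,z_l$, and substitute $z_i=z_1+ty_i$ for $i\ge2$. The rescaled kernels converge in the Schwartz space. Dominated convergence gives, for $\phi(x)=x^l$ and $l\ge1$,
$$t^d\operatorname{tr}\phi(\mathcal T_n[g_1])\to(2\pi)^{-d}\iint\operatorname{tr}\phi\bigl(g_1(\omega)|\omega|^{-2s}DA(z)D\bigr)\,d\omega\,dz.$$
The operators $\mathcal T_n[g_1]$ are uniformly bounded, so this extends to the functions $\phi$ of the lemma by polynomial approximation of $\phi(x)/x$. As $R\to\infty$ the right side tends to the right side of the lemma, because $\{\omega:\mu|\omega|^{-2s}>x\}$ has volume $v_d(\mu/x)^\kappa$. The first assertion follows, since $\mathcal T_n[1]\ge\mathcal T_n[g_1]$.

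For the second assertion, use that $\log\det(1+\cdot)$ is subadditive on positive operators. The contribution of $g_2$ is at most $\operatorname{tr}\mathcal T_n[g_2]\lesssim R^{-2\beta}n^\kappa$. For large $n$ we have
$$g_0(t\omega)\,n\,m(\omega)\lesssim R^{-2s}n^2(1+|\omega|^2)^{-2s}.$$
The kernel with spectral density $(1+|\omega|^2)^{-2s}$ has reproducing space $H^{2s}$, and by (F2) its eigenvalues are $O(j^{-2/\kappa})$. The contribution of $g_0$ is therefore at most $\sum_j\log(1+CR^{-2s}n^2j^{-2/\kappa})\lesssim R^{-d/2}n^\kappa$. Now let $R\to\infty$. ∎

**Lemma 7.3** (The missing data model). *Under the Assumption of Section 2, the model of Section 4 satisfies (C1)–(C4) with $\Theta=\mathcal Q$. So does the model of Section 3, whose likelihood is the special case $q=0$.*

*Proof.* The log likelihood is $\log P(y)+\log(1-r_y)$ at $x=y$, and $\log\sum_yP(y)r_y$ at $x=*$. As a function of $(b,\eta,q)$ it is a composition of linear maps and maps of the form $u\mapsto\log\sum_ie^{u_i}$. By (2.1) the same is true for $(b,\eta)$ as a function of $(\log h,q)$. All derivatives of positive order of such compositions are bounded on the whole space. This gives (C1). It also gives (C2), because $\log h$ is Lipschitz in $h$ on a fixed neighbourhood of the range of $h^0$.

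Write $q(y,z)=\alpha_y+\tilde q(y,z)$, with $\alpha_y=q(y,0)$. The functions $\tilde q$ are bounded in $C^l$ for an integer $l>\bar\beta$. The scores are bounded and equicontinuous, and hence totally bounded.

Furthermore, $w_q=G_\alpha(\log h^0,\tilde q)$, where the maps $G_\alpha-G_\alpha(0)$ are relatively compact in $C^\infty$ by the Arzelà–Ascoli theorem. The composition $(G,u)\mapsto G\circ u$ is continuous from $C^\infty\times(H^{\bar\beta}\cap L_\infty)$ to $H^{\bar\beta}$ (Runst and Sickel, 1996, Chapter 5). The pairs $(\log h^0,\tilde q)$ form a relatively compact set in $H^{\bar\beta}\cap L_\infty$. Thus (C3) holds with $a_q=G_\alpha(0)$.

Finally, $\sqrt{p_q}$ is Lipschitz in $q$. For $|v|\le n$, truncating the $\alpha_y$ to $[-2n,2n]$ changes it by $O(e^{-n/2})$. The entropy in (C4) is therefore $O(\log n+\varepsilon_n^{-d/l})=O(n^\kappa)$. ∎
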